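\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}
\def\disc{{\mathbb D}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\def\V{{\mathcal V}}
\def\M{{\mathbf M}}
\def\dv{\mathop{\mathrm{div}}\nolimits}
\def\wto{\stackrel{*}{\rightharpoonup}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak \medskip}

\title{Optimal bounds in the Plateau problem\\ for surfaces of prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
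\noindent
By a theorem of Steffen (1976), an oriented Jordan curve $\Gamma\subset\R^3$ with least spanning area $a(\Gamma)$ bounds a surface of constant mean curvature $H$ whenever $H^2a(\Gamma)<2\pi/3$. The example of the circle suggests that $2\pi/3$ could be replaced by $\pi$. We prove that $2\pi/3$ is optimal, both for embedded surfaces of arbitrary genus and for the minimizing discs provided by Steffen's theorem. For embedded hypersurfaces we obtain the corresponding result in every dimension. We also show that the circle is extremal if the contour is measured by its length $L$: the Plateau problem is solvable whenever $L\sup|H|\le2\pi$.
\end{abstract}

\section{Introduction}

A soap film which spans a wire and sustains a difference of pressure has constant mean curvature. It is an isovolumetric extremal, that is, a critical point of the area under a volume constraint, and its mean curvature is given by the Lagrange multiplier. Caldiroli \cite{Cal} and Caldiroli and Iacopetti \cite{CI} used isovolumetric extremals of capillarity functionals to construct closed surfaces whose mean curvature is prescribed up to this multiplier. To prescribe the mean curvature completely, one has to know which multipliers occur. Here we study this question for surfaces with a contour, where it goes back to Wente \cite{We69,We71}: how much pressure can every wire of a given size sustain?

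Let $\Gamma\subset\R^3$ be a smooth oriented Jordan curve and let $\disc$ be the unit disc. We denote by $\C(\Gamma)$ the set of maps $u\in H^1(\disc,\R^3)$ whose trace is a continuous, weakly monotone, orientation preserving parametrization of $\Gamma$. Set
$$
\A(u)=\int_\disc|u_x\wedge u_y|,\qquad \D(u)=\frac12\int_\disc|\nabla u|^2,\qquad \V(u)=\frac13\int_\disc u\cdot u_x\wedge u_y,
$$
where $\V$ is extended by continuity to unbounded maps, and let $a(\Gamma)=\inf_{\C(\Gamma)}\A$. An \emph{$H$-disc} spanning $\Gamma$ is a map $u\in\C(\Gamma)\cap C^2(\disc)\cap C^0(\overline\disc)$ such that
\begin{equation}\label{eq:H}
\Delta u=-2H(u)\,u_x\wedge u_y,\qquad |u_x|^2-|u_y|^2=u_x\cdot u_y=0 .
\end{equation}
With this sign, the unit sphere oriented by its outer normal has $H=1$.

There are two classical existence criteria for constant $H$. Hildebrandt \cite{Hi} proved that $|H|R\le1$ is sufficient if $\Gamma$ lies in a ball of radius $R$. This is optimal, since by Heinz \cite{He69} a circle of radius $R$ spans no $H$-disc with $|H|R>1$. The second criterion involves $a(\Gamma)$. It was found by Wente \cite{We69} and improved by Steffen \cite{St76a,St76b} as follows (see also \cite{DS}).

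\begin{Theorem}[Steffen]\label{T:Steffen}
Let $H$ be a constant with $H^2a(\Gamma)<2\pi/3$. Then $\D-2H\V$ attains its minimum on $\{u\in\C(\Gamma)~|~\D(u)\le5a(\Gamma)\}$ at an $H$-disc.
\end{Theorem}

If $H>0$, Morrey's lemma on $\varepsilon$-conformal parametrizations shows that such a minimizer satisfies
\begin{equation}\label{eq:small}
\A(u)\le5a(\Gamma),\qquad \A(u)\le\A(w)\ \text{ for every Lipschitz $w\in\C(\Gamma)$ with }\V(w)\ge\V(u).
\end{equation}
We call an $H$-disc with property \eqref{eq:small} a \emph{small isovolumetric minimizer}.

Theorem \ref{T:Steffen} has a counterpart in which the topology is free and the solution is embedded. Let $\Gamma\subset\R^{n+1}$ be a smooth closed oriented submanifold of dimension $n-1$. Let $m(\Gamma)$ be the least mass of an integral current with boundary $\Gamma$, and let $\omega_j$ be the volume of the unit ball of $\R^j$. An \emph{embedded surface spanning $\Gamma$} is a compactly supported integral $n$-current $T$ such that $\partial T=\Gamma$ and $\Sigma=\mathrm{spt}\,T\setminus\Gamma$ is an embedded $C^2$ hypersurface. Its mean curvature is $\frac1n\dv_\Sigma\nu$, where $\nu$ is the unit normal orienting $T$. This class contains all compact oriented embedded hypersurfaces with boundary $\Gamma$. The following result is contained in the work of Duzaar and Fuchs \cite{DF} and Duzaar \cite{Du}.

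\begin{Theorem}\label{T:DF}
If $2\le n\le6$ and $|H|^nm(\Gamma)<\omega_{n+1}/2$, then $\Gamma$ spans an embedded surface of constant mean curvature $H$.
\end{Theorem}

Notice that $\omega_3/2=2\pi/3$. For a circle the exact condition is $H^2a(\Gamma)\le\pi$, and it has been conjectured that $\pi$ is the right constant for all contours; for accounts of the problem we refer to \cite{Str,BCG}. Our main results show that the constants in Theorems \ref{T:Steffen} and \ref{T:DF} cannot be increased at all.

\begin{Theorem}\label{T:main}
Let $n\ge2$ and $c>\omega_{n+1}/2$. Then there exists a smooth oriented $\Gamma\subset\S^n$, diffeomorphic to $\S^{n-1}$, with the following property: if $H>0$ and $H^nm(\Gamma)\ge c$, then $\Gamma$ spans no embedded surface whose mean curvature is everywhere at least $H$.
\end{Theorem}

In this statement nothing is assumed on the topology, the area or the stability of the surface. The next result allows self-intersections and branch points.

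\begin{Theorem}\label{T:discs}
Let $c>2\pi/3$. Then there exists a smooth oriented Jordan curve $\Gamma\subset\S^2$ which spans no small isovolumetric minimizer of constant mean curvature $H>0$ with $H^2a(\Gamma)\ge c$.
\end{Theorem}

As in Theorems \ref{T:Steffen} and \ref{T:DF}, the orientation of $\Gamma$ is part of the data. For embedded surfaces the value $\pi$ fails even if the contour is planar and both orientations are permitted.

\begin{Theorem}\label{T:flat}
Let $n\ge2$ and $c>\omega_n/2+\omega_{n+1}/4$, which for $n=2$ means $c>5\pi/6$. Then there exists a smooth star-shaped domain in a hyperplane of $\R^{n+1}$ whose boundary, with either orientation, has the property stated in Theorem \ref{T:main}.
\end{Theorem}

Our contours are very long. This leads one to ask for a criterion in terms of the length $L$ of $\Gamma$. Since $a(\Gamma)\le L^2/4\pi$, Theorem \ref{T:Steffen} applies when $|H|L<2\pi\sqrt{2/3}$. In this form the factor $\sqrt{2/3}$ can be removed.

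\begin{Theorem}\label{T:length}
Let $\Gamma\subset\R^3$ be a smooth oriented Jordan curve of length $L$, and let $H\in C^\infty(\R^3)$ satisfy $L\sup|H|\le2\pi$. Then $\Gamma$ spans an $H$-disc of area at most $L^2/2\pi$.
\end{Theorem}

By \cite{He69}, the constant $2\pi$ is optimal. The proof of Theorem \ref{T:length} is short, and combines Wente's method with the isoperimetric inequality of Bol \cite{Bol}. We have not found the statement in the literature.

Let us describe the proof of Theorem \ref{T:main} for $n=2$ and $H$ close to $1$. Steffen's argument rests on the isoperimetric inequality. It can be nearly sharp only if the surface of least area covers about one sixth of a unit sphere. We achieve this with a comb drawn on the lower hemisphere. It consists of a small cap around the South Pole and of many thin teeth along the meridians, which occupy the fraction $\cos^2\alpha$ of the parallel at distance $\alpha$ from the pole. Its area is close to
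$$
\int_0^{\pi/2}\cos^2\alpha\cdot2\pi\sin\alpha\,d\alpha=\frac{2\pi}3 ,
$$
and $\Gamma$ is its boundary. On a large scale, inflating a film which spans $\Gamma$ amounts to growing a drop on the inner wall of the unit ball. The energy of the drop is a capillarity functional with contact angle $2\alpha$, and this is the angle at which the vertical translates of the unit sphere meet the wall. So the drop can fill the whole ball while its mean curvature stays equal to $1$.

This comparison of energies does not yet exclude solutions, because a film could be pinned by the fine structure of $\Gamma$. To rule this out we construct barriers as minimizers of capillarity functionals with two obstacles. We then slide them along the teeth by M\"obius transformations, which change the mean curvature by an amount independent of the number of teeth.

The relation between the density of the teeth and the contact angle is the law of Cassie and Baxter \cite{CB}. The homogenization of capillary drops and the phenomenon of pinning were studied by Alberti and DeSimone \cite{AD} and by Caffarelli and Mellet \cite{CM}.

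We stress that one case is left open. Our results do not exclude that these contours span $H$-discs which are neither embedded nor small isovolumetric minimizers. Thus we do not decide whether $H^2a(\Gamma)\le\pi$ implies the existence of some solution of \eqref{eq:H}.

Section 2 contains the notation and the construction of the contours. The barriers are built in Section 3 and used in Section 4 to prove a sweeping result. Theorems \ref{T:main} and \ref{T:flat} are proved in Section 5, Theorem \ref{T:discs} in Section 6, and Theorem \ref{T:length} in Section 7.

\section{Preliminaries}

For $p=(p',p_{n+1})\in\R^n\times\R$ we write $r=|p'|$ and $\xi=p'/|p'|$, and we set $e=(0,1)$. The symbol $|\cdot|$ denotes the volume of a solid set and the area of a hypersurface. Integrals over hypersurfaces are taken with respect to $\H^n$, and $BV$ functions in them are understood as traces. We write $P$ for the perimeter and $\partial^*$ for the reduced boundary (see \cite{Ma}), and $\wto$ for weak$^*$ convergence in $L^\infty$.

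Let $\theta\in BV(\R^{n+1},\Z)$ have compact support. We denote by $\partial\theta$ the boundary of the $(n+1)$-current with multiplicity $\theta$. Thus $\partial1_G$ is $\partial^*G$ with its outer normal, and the mass of $\partial\theta$ is $\M(\partial\theta)=|D\theta|(\R^{n+1})$. Every compactly supported integral $n$-cycle has this form.

\begin{Lemma}\label{L:lsc}
Let $U$ be an open ball, the exterior of a ball, or an open half-space. Let $(f_N)$ be bounded in $BV(U)$, vanishing outside a fixed bounded set, with $f_N\to f$ in $L^1$. If $|\sigma_N|\le1$ and $\sigma_N\wto\sigma$ on $\partial U$, then
$$
|Df|(U)-\int_{\partial U}\sigma f\le\liminf_{N\to\infty}\Big(|Df_N|(U)-\int_{\partial U}\sigma_Nf_N\Big).
$$
\end{Lemma}

\Proof
Let $U_\delta=\{p\in U~|~\mathrm{dist}(p,\partial U)<\delta\}$. Take a smooth vector field of norm at most one which equals the outer normal on $\partial U$ and vanishes in $U\setminus U_\delta$. The divergence theorem gives $\int_{\partial U}|g|\le|Dg|(U_\delta)+C_\delta\|g\|_{L^1}$. With $g=f_N-f$ we obtain
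$$
|Df_N|(U)-\int_{\partial U}\sigma_Nf_N\ge|Df_N|(U\setminus\overline{U_\delta})-|Df|(U_\delta)-\int_{\partial U}\sigma f-o(1).
$$
Let $N\to\infty$ and then $\delta\to0$.
\qed

From now on $\Omega$ is either the open unit ball (the \emph{spherical case}) or the half-space $\{p_{n+1}>0\}$ (the \emph{flat case}). Accordingly, we set $p_0=-e$ or $p_0=0$, and $\beta(r)=\arcsin r$ or $\beta(r)=0$. Let $\eta$ be the inner unit normal of $\partial\Omega$, and let
$$
C_t=\{p\in\partial\Omega~|~r\le t,\ p_{n+1}\le0\}\qquad(0<t\le1).
$$
For $k\ge0$ with $kt\le1$, consider the spherical cap of curvature $k$ and boundary $\partial C_t$ which bulges upward and is at most a hemisphere. We denote by $D(k,t)$ the open region between $C_t$ and this \emph{upper cap}, and call it a \emph{lens}. The unit vector field
$$
Y_k(p)=\big(kp',\sqrt{1-k^2r^2}\,\big)\qquad(kr\le1)
$$
is the outer normal of $D(k,t)$ on its upper cap, and
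\begin{equation}\label{eq:Y}
\dv Y_k=nk,\qquad Y_k\cdot\eta=\cos\big(\arcsin(kr)+\beta(r)\big)\quad\text{on }C_t .
\end{equation}
We define the density $\rho(r)$, for $0\le r\le1$, by
\begin{equation}\label{eq:rho}
2\rho-1=Y_1\cdot\eta\quad\text{on }C_1 .
\end{equation}
Thus $\rho=1-r^2$ in the spherical case and $\rho=\frac12(1+\sqrt{1-r^2})$ in the flat case. Its integral over $C_1$ is
$$
\gamma:=\frac{\omega_{n+1}}2\quad\text{(spherical case)},\qquad \gamma:=\frac{\omega_n}2+\frac{\omega_{n+1}}4\quad\text{(flat case)}.
$$

Now we construct the combs. For $\xi\in\S^{n-1}$ and a positive integer $N$, set $\vartheta_N(\xi)=2\,\mathrm{dist}(N\xi_1,\Z)$. Since $n\ge2$, the distribution of $\xi_1$ is absolutely continuous. Hence
\begin{equation}\label{eq:equi}
1_{\{\vartheta_N\le s\}}\wto s\quad\text{on }\S^{n-1},\quad\text{for every }s\in[0,1].
\end{equation}
Given $r_0\in(0,1)$, let
$$
Z_N=C_{r_0}\cup\{p\in C_1\setminus C_{r_0}~|~\vartheta_N(\xi)\le\rho(r)\}.
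$$
The function $\rho$ is continuous and strictly decreasing. So, in geodesic polar coordinates of $\partial\Omega$ about $p_0$, the compact set $Z_N$ is the subgraph of a positive continuous function of $\xi$. Replacing this function by a slightly larger smooth one, we get a smooth compact star-shaped domain $M_N\subset\partial\Omega$ such that
$$
Z_N\subset\mathrm{int}\,M_N,\qquad|M_N\setminus Z_N|<1/N,\qquad M_N\subset\{p_{n+1}<1/N\}.
$$
We orient $M_N$ by $\eta$, and our contours are
$$
\Gamma_N=\partial M_N .
$$
Let $\rho_0$ be equal to $1$ on $C_{r_0}$, to $\rho$ on $C_1\setminus C_{r_0}$, and to $0$ on the rest of $\partial\Omega$. By \eqref{eq:equi},
\begin{equation}\label{eq:area}
1_{M_N}\wto\rho_0,\qquad \lim_{N\to\infty}|M_N|=\gamma+\int_{C_{r_0}}(1-\rho)=\gamma+O(r_0^{n+2}).
\end{equation}

Finally we isolate the property of the exterior of a film that we shall use. For a $C^2$ function $\varphi$ with $\nabla\varphi\ne0$, let $h_\varphi=\frac1n\dv(\nabla\varphi/|\nabla\varphi|)$ be the mean curvature of its level sets.

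\begin{Definition}\label{D:concave}
Let $H>0$. A closed set $W\subset\overline\Omega$ is \emph{$H$-concave} if every $p\in W$ has a neighbourhood $U$ and a function $\varphi\in C^2(U)$ such that
$$
\varphi(p)=0,\qquad\nabla\varphi(p)\ne0,\qquad h_\varphi(p)\ge H,\qquad\overline\Omega\cap\{\varphi\ge0\}\subset W.
$$
\end{Definition}

\begin{Remark}\label{R:ball}
Let $W$ be $H$-concave, and let $B$ be an open ball of radius $R$ whose boundary passes through $p\in W$. If near $p$ the ball $B$ is contained in $\overline\Omega\setminus W$, then $R\le1/H$. Indeed $\varphi<0$ in $B$ near $p$, and so $h_\varphi(p)\le1/R$.
\end{Remark}

\section{Construction of barriers}

In this section we fix $1<k<k'$ and write $D_t=D(k,t)$ for $0<t<1/k$. We consider teeth of constant density $\bar\rho\in(0,1)$, namely the closed sets
$$
X_N=\{p_0\}\cup\{p\in C_1\setminus\{p_0\}~|~\vartheta_N(\xi)\le\bar\rho\}.
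$$

\begin{Proposition}\label{P:barrier}
Let $0<t'<t<1/k$, and assume that
\begin{equation}\label{eq:angle}
Y_k\cdot\eta\le2\bar\rho-1\quad\text{on }C_t\setminus C_{t'}.
\end{equation}
Then there exist compact sets $K_N\subset\overline{D_t}$ with the following properties.
\begin{itemize}[leftmargin=22pt]
\item[(i)] Every compact subset of $D_t$ is contained in $K_N$ for $N$ large.
\item[(ii)] Let $p\in K_N\setminus(\overline{D_{t'}}\cup X_N)$. If $\varphi$ is of class $C^2$ near $p$, $\varphi(p)=0$, $\nabla\varphi(p)\neq0$, and $\varphi\le0$ on $K_N$ near $p$, then $h_\varphi(p)\le k'$.
\end{itemize}
\end{Proposition}

\Proof
Let $\sigma_N=1$ on $X_N$ and $\sigma_N=-1$ on the rest of $\partial\Omega$. By \eqref{eq:equi}, $\sigma_N\wto\bar\sigma:=2\bar\rho-1$ on $C_1$. Consider the capillarity functional
$$
\J_N(G)=P(G;\Omega)-\int_{\partial\Omega}\sigma_N1_G-nk'|G|\qquad(D_{t'}\subset G\subset D_t),
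$$
and let $\J$ be the same functional with $\bar\sigma$ in place of $\sigma_N$. By compactness in $BV$ and Lemma \ref{L:lsc}, $\J_N$ has a minimizer $G_N$. Let $K_N$ be the support of the measure $1_{G_N}\,dp$.

We first show that $|D_t\setminus G_N|\to0$. The perimeters of the sets $G_N$ are bounded. Let $G$ be the $L^1$ limit of a subsequence. Since $\J_N(G_N)\le\J_N(D_t)$, Lemma \ref{L:lsc} gives $\J(G)\le\J(D_t)$. Set $A=D_t\setminus G$. Let $A^+$ and $A^-$ be the parts of $\partial^*A$ lying on the upper cap of $D_t$ and on $\partial\Omega$, respectively. Then
$$
\J(G)-\J(D_t)=P(A;D_t)-|A^+|+\bar\sigma|A^-|+nk'|A| .
$$
On the other hand, the divergence theorem for $Y_k$ gives
$$
nk|A|\ge|A^+|-P(A;D_t)-\int_{A^-}Y_k\cdot\eta .
$$
Up to a null set, $A^-\subset C_t\setminus C_{t'}$. Hence, by \eqref{eq:angle},
$$
0\ge\J(G)-\J(D_t)\ge\int_{A^-}(\bar\sigma-Y_k\cdot\eta)+n(k'-k)|A|\ge n(k'-k)|A| ,
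$$
and so $|A|=0$.

(i) Let $B_R(p)\subset D_t$ and set $\mu(s)=|B_s(p)\setminus G_N|$ for $s\le R$. Comparison with $G_N\cup B_s(p)$ gives $P(G_N;B_s(p))\le\mu'(s)$ for a.e.\ $s$. Thus $P(B_s(p)\setminus G_N)\le2\mu'(s)$. By the isoperimetric inequality, $(\mu^{1/(n+1)})'\ge c_n>0$ a.e.\ on $\{\mu>0\}$. Therefore $\mu(R/2)=0$ as soon as $|D_t\setminus G_N|<(c_nR/2)^{n+1}$. This proves (i).

(ii) Assume that $h_\varphi(p)>k'$. Subtracting a small multiple of $|\cdot-p|^2$ from $\varphi$, we can suppose that $\varphi<0$ on $K_N\setminus\{p\}$ near $p$. Take a closed ball $B$ centered at $p$ in which this holds, in which $h_\varphi>k'$, and which does not meet $\overline{D_{t'}}\cup X_N$. For small $\delta>0$ the set $A=G_N\cap B\cap\{\varphi>-\delta\}$ has positive measure and, up to a null set, stays away from $\partial B$. The set $G_N\setminus A$ is admissible. Since $\sigma_N=-1$ on $B\cap\partial\Omega$, inside $B$ the first two terms of $\J_N$ add up to the full perimeter. For a.e.\ small $\delta$, the divergence theorem for $\nabla\varphi/|\nabla\varphi|$ on $A$ yields
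$$
P(G_N)-P(G_N\setminus A)\ge\int_Anh_\varphi>nk'|A| .
$$
Hence $\J_N(G_N\setminus A)<\J_N(G_N)$, a contradiction.
\qed

\section{A sweeping result}

The following result expresses that the comb cannot pin a film with mean curvature larger than one.

\begin{Proposition}\label{P:sweep}
Let $H>1$ and $r_0\in(0,1)$. If $N$ is large enough, then every $H$-concave set $W\subset\overline\Omega$ which is disjoint from $Z_N$ is disjoint from $\Omega$.
\end{Proposition}

\Proof
Assume that, along a sequence $N\to\infty$, there exist $H$-concave sets $W_N$ with $W_N\cap Z_N=\varnothing$ and $W_N\cap\Omega\ne\varnothing$. Fix $1<k<k'<H$. For $0<t<1/k$ the lens $D_t=D(k,t)$ is the intersection of $\Omega$ with an open ball of radius $1/k$. Let $O_t$ be the intersection of $\overline\Omega$ with the same ball. Then
\begin{equation}\label{eq:nested}
O_t=\bigcup_{s<t}O_s=\bigcup_{s<t}\overline{D_s},\qquad \overline{D_t}=\bigcap_{s>t}\overline{D_s}.
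\end{equation}
Say that $t\in(0,1/k)$ is \emph{free} if $W_N\cap\overline{D_t}=\varnothing$ for all large $N$ in the sequence.

\medskip\noindent
\emph{Step 1. Every $t<\min\{r_0,1/k\}$ is free.} The sets $\overline{D_s}$ shrink to $p_0\in Z_N$ as $s\to0$. If $\overline{D_t}$ meets $W_N$, there is a smallest $s\in(0,t]$ such that $\overline{D_s}$ meets $W_N$. Since $C_s\subset Z_N$, the contact occurs on the upper cap, at a point of $\Omega$. This contradicts Remark \ref{R:ball}, because $1/k>1/H$.

\medskip
Let $t$ be the supremum of the free values. In Steps 2 and 3 we assume that $t<1/k$, and reach a contradiction.

\medskip\noindent
\emph{Step 2. Sliding the barriers.} In the flat case let $\Phi_s(p)=\exp(s)\,p$. In the spherical case, conjugate these dilations by a M\"obius map from the ball to the half-space which sends $p_0$ to $0$ and $e$ to $\infty$. In both cases $(\Phi_s)$ is a group of conformal maps which preserve $\Omega$ and the coordinate $\xi$. In the half-space picture, $O_t$ is the intersection of the closed half-space with an open ball containing the origin. Hence
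\begin{equation}\label{eq:flow}
\Phi_{-s}(\overline{D_t})\subset O_t\qquad\text{for every }s>0 .
\end{equation}

Since $k>1$, \eqref{eq:Y} and \eqref{eq:rho} give $Y_k\cdot\eta<2\rho(t)-1$ on $\partial C_t$. So we can fix $\bar\rho\in(0,\rho(t))$ and $t'\in(0,t)$ for which \eqref{eq:angle} holds. Let $X_N$ and $K_N$ be as in Proposition \ref{P:barrier}. Choose $\delta>0$, independent of $N$, such that for $|s|\le\delta$:
\begin{itemize}[leftmargin=22pt]
\item[(a)] $\Phi_s(\overline{D_{t'}})\subset O_t$;
\item[(b)] $\Phi_s(C_t)\subset\{p\in C_1~|~\rho(r)\ge\bar\rho\}$, and consequently $\Phi_s(X_N\cap C_t)\subset Z_N$;
\item[(c)] if $p\in\overline{D_t}$ and $h_\varphi(\Phi_s(p))\ge H$, then $h_{\varphi\circ\Phi_s}(p)>k'$.
\end{itemize}
To obtain (c), let $\lambda_s$ be the conformal factor of $\Phi_s$, and let $\nu$ be the direction of $\nabla(\varphi\circ\Phi_s)$. Then
$$
h_{\varphi\circ\Phi_s}=\lambda_s\,(h_\varphi\circ\Phi_s)-\partial_\nu\log\lambda_s ,
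$$
and $\lambda_s\to1$ in $C^1(\overline{D_t})$ as $s\to0$.

By \eqref{eq:nested}, any compact subset of $O_t$ is disjoint from $W_N$ for $N$ large. In view of \eqref{eq:flow} and (a), for $N$ large $W_N$ meets neither $\Phi_{-\delta}(K_N)$ nor any of the sets $\Phi_s(\overline{D_{t'}})$ with $|s|\le\delta$. We claim that for such $N$
\begin{equation}\label{eq:slide}
W_N\cap\Phi_\delta(K_N)=\varnothing .
\end{equation}
Otherwise there is a smallest $s\in(-\delta,\delta]$ such that $\Phi_s(p)\in W_N$ for some $p\in K_N$. We know that $p\notin\overline{D_{t'}}$, and $p\notin X_N$ by (b). Let $\varphi$ be given by Definition \ref{D:concave} at the point $\Phi_s(p)$. If $q\in K_N$ is close to $p$ and $s'$ is slightly smaller than $s$, then $\Phi_{s'}(q)\in\overline\Omega\setminus W_N$, and so $\varphi(\Phi_{s'}(q))<0$. Hence $\varphi\circ\Phi_s\le0$ on $K_N$ near $p$. Now (c) contradicts Proposition \ref{P:barrier}\,(ii), and \eqref{eq:slide} is proved.

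Set $O=\Phi_\delta(O_t)$. By \eqref{eq:slide} and Proposition \ref{P:barrier}\,(i),
\begin{equation}\label{eq:interior}
\text{every compact subset of $O\cap\Omega$ is disjoint from $W_N$ for $N$ large.}
\end{equation}

\medskip\noindent
\emph{Step 3. Reaching the wall.} The set $O$ is relatively open in $\overline\Omega$, and it contains $\overline{D_t}$ by \eqref{eq:flow}. So it contains $\overline{D_{t''}}$ for some $t''\in(t,1/k)$. Since $t''$ is not free, along a subsequence there are points $p_N\in W_N\cap\overline{D_{t''}}$ converging to some $p\in O$. By \eqref{eq:interior}, $p\in\partial\Omega$.

Fix $R\in(1/H,1)$ and a closed ball $B$ centered at $p$ with $B\cap\overline\Omega\subset O$. Let $\bar p_N$ be the projection of $p_N$ on $\partial\Omega$, and set $z_N=\bar p_N+R\,\eta(\bar p_N)$. For $N$ large, $p_N\in\overline{B_R(z_N)}\subset\overline\Omega$. Let $q_N$ be a point of $W_N\cap B$ nearest to $z_N$, so that $R_N:=|q_N-z_N|\le R$. By \eqref{eq:interior}, every limit point of $(q_N)$ lies in
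$$
\partial\Omega\cap\overline{B_R(p+R\,\eta(p))}=\{p\}.
$$
Therefore $q_N\to p$ and $R_N\to R$. For $N$ large, $q_N$ is interior to $B$, and near $q_N$ the ball $B_{R_N}(z_N)$ is contained in $\overline\Omega\setminus W_N$. This contradicts Remark \ref{R:ball}. We conclude that every value in $(0,1/k)$ is free.

\medskip\noindent
\emph{Step 4. Conclusion.} Fix $t_1\in(1/H,1/k)$ and $N$ such that $W_N\cap\overline{D_{t_1}}=\varnothing$. Consider the spherical caps in $\Omega$ with boundary $\partial C_{t_1}$, beginning with the upper cap of $D_{t_1}$ and continuing past the hemisphere. The regions between $C_{t_1}$ and these caps increase continuously and exhaust $\Omega$. Hence there is a first cap which meets $W_N$. The contact point is not on $\partial C_{t_1}$, so it lies in $\Omega$. All these caps have radius at least $t_1>1/H$, and we have again contradicted Remark \ref{R:ball}.
\qed

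\section{Proof of Theorems \ref{T:main} and \ref{T:flat}}

\begin{Proposition}\label{P:embedded}
Let $H>1$ and $r_0\in(0,1)$. If $N$ is large enough, then $\Gamma_N$ spans no embedded surface whose mean curvature is everywhere at least $H$.
\end{Proposition}

\Proof
Fix $H_1\in(1,H)$ and $R\in(1/H,1)$. Let $N$ be so large that Proposition \ref{P:sweep} holds for $H_1$, and that $R^2<1-N^{-2}$. Assume that $T$ is an embedded surface spanning $\Gamma_N$ with mean curvature at least $H$, and write
$$
T=M_N+\partial\theta .
$$
The function $\theta$ has compact support and is locally constant off $\Sigma\cup M_N$. By the constancy theorem, $T$ has a locally constant positive multiplicity on $\Sigma$. So near a point of $\Sigma\setminus M_N$ the function $\theta$ takes two values, and the smaller one is taken on the side into which $\nu$ points. We call this side the \emph{outer side}.

\medskip\noindent
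\emph{Step 1. $\theta\ge0$ outside $\overline\Omega$.} Let $g(p)=|p|$ in the spherical case and $g(p)=-p_{n+1}$ in the flat case. If the claim fails, the maximum of $g$ on the closure of $\{\theta<0\}$ is attained at a point $p\notin\overline\Omega$. Then $p\in\Sigma$ and $\theta<0$ on the outer side. This side is therefore contained in the convex set $\{g\le g(p)\}$. It follows that $\nu(p)=-\nabla g(p)$ and that the mean curvature at $p$ is nonpositive, a contradiction.

\medskip\noindent
\emph{Step 2. The closure $F$ of $\Omega\cap\{\theta\le0\}$ does not meet $Z_N$.} Suppose that $p\in F\cap Z_N$. Near $p$ we have $M_N=-\partial1_\Omega$, and so $T=\partial\tilde\theta$ with $\tilde\theta=\theta-1_\Omega$. The function $\tilde\theta$ takes negative values arbitrarily close to $p$, and by Step 1 it is nonnegative outside $\overline\Omega$. Hence $p\in\Sigma$, and the outer side, on which $\tilde\theta<0$, is contained in the convex set $\overline\Omega$. As before, the mean curvature at $p$ is nonpositive, a contradiction.

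\medskip\noindent
\emph{Step 3. Conclusion.} For small $\tau>0$ let $\iota(p)=(1-\tau)p$ in the spherical case and $\iota(p)=p+\tau e$ in the flat case. Thus $\iota(\overline\Omega)\subset\Omega$. Set $W=\overline\Omega\cap\iota^{-1}(F)$. By Step 2, $W\cap Z_N=\varnothing$ for all small $\tau$. A point of $F\cap\Omega$ is either interior to $F$, or is a point of $\Sigma$ near which $F$ contains the closed outer side. So $W$ is $H_1$-concave as soon as $(1-\tau)H\ge H_1$. By Proposition \ref{P:sweep}, $F$ does not meet $\iota(\Omega)$. Letting $\tau\to0$ we obtain
$$
\theta\ge1\quad\text{in }\Omega .
$$
In the flat case this is impossible, because $\theta$ has compact support.

In the spherical case, consider the closed balls $\overline{B_R(se)}$ for $s\ge0$. By the choice of $N$ they do not meet $M_N$. There is a smallest $s>0$ for which the ball meets the closure of $\{\theta\le0\}$. A contact point belongs to $\Sigma$, and near it the ball is disjoint from the outer side. So the mean curvature there is at most $1/R<H$, a contradiction.
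\qed

\noindent\textit{Proof of Theorems \ref{T:main} and \ref{T:flat}.}
Let $c>\gamma$, and fix $H_0>1$ with $H_0^n\gamma<c$. By \eqref{eq:area}, for $r_0$ small and $N$ large we have $m(\Gamma_N)\le|M_N|<c/H_0^n$. Then $H^nm(\Gamma_N)\ge c$ implies $H>H_0$, and we apply Proposition \ref{P:embedded} to $H_0$. The spherical case gives Theorem \ref{T:main}.

In the flat case it remains to consider the opposite orientation. Reflecting a surface and its normal across $\partial\Omega$ preserves the mean curvature and reverses the orientation of the boundary. So the conclusion for $\Gamma_N$ implies the conclusion for $-\Gamma_N$.
\qed

\section{Proof of Theorem \ref{T:discs}}

Here $n=2$, we are in the spherical case, and $S=\partial\Omega$. The letter $C$ denotes absolute constants. We take $r_0$ small, and $o(1)$ refers to the limit $N\to\infty$ with $r_0$ fixed. The sweeping argument does not apply to surfaces with self-intersections, so we estimate the least area at given volume instead.

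For $k\in[0,1]$ we redefine $Y_k$ for $r>1$ by $Y_k=(k\xi,\sqrt{1-k^2})$. Then $Y_k$ is a continuous unit vector field on $\R^3$, and by \eqref{eq:Y} and \eqref{eq:rho}
\begin{equation}\label{eq:Yk}
\dv Y_k\le2k\ \text{ in }\R^3,\qquad \dv Y_k=2k\ \text{ in }\Omega,\qquad Y_k\cdot\eta\ge2\rho_0-1\ \text{ on }S\setminus C_{r_0}.
\end{equation}
For compactly supported $\theta\in BV(\R^3,\Z)$ set
$$
E_{k,N}(\theta)=\M(M_N+\partial\theta)-2k\int_{\R^3}\theta-c_k,\qquad c_k=\int_{C_{r_0}}Y_k\cdot\eta+\int_{S\setminus C_{r_0}}\rho_0 .
$$
Away from $\Gamma_N$, the current $M_N$ is locally equal to $0$ or to $-\partial1_\Omega$. So the submodularity of the total variation gives
\begin{equation}\label{eq:sub}
E_{k,N}(\min\{\theta_1,\theta_2\})+E_{k,N}(\max\{\theta_1,\theta_2\})\le E_{k,N}(\theta_1)+E_{k,N}(\theta_2).
\end{equation}

By a \emph{model lens} we mean one of the sets $D(k,r_0)$, $0\le k\le1$, or $D(1,t)$, $r_0\le t\le1$. They form a continuous increasing family which ends with $\Omega$. For a model lens $\Lambda=D(k,t)$, the current $M_N+\partial1_\Lambda$ consists of the upper cap of $\Lambda$ and of the symmetric difference of $M_N$ and $C_t$. By the divergence theorem, the upper cap has area $2k|\Lambda|+\int_{C_t}Y_k\cdot\eta$. Using \eqref{eq:rho} and \eqref{eq:area}, we find that
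\begin{equation}\label{eq:tight}
E_{k,N}(1_\Lambda)=o(1),\quad\text{uniformly for model lenses }\Lambda=D(k,t).
\end{equation}
In particular, the choice $\Lambda=\Omega$ gives $c_1=4\pi/3-|M_N|+o(1)$.

\begin{Lemma}\label{L:lower}
Let $\theta_N\in BV(\R^3,\Z)$ be supported in a fixed ball, with $|D\theta_N|(\R^3)\le6|M_N|$. Then, for every $k\in[0,1]$,
$$
E_{k,N}(\theta_N)\ge-Cr_0^8-o(1).
$$
\end{Lemma}

\Proof
We first show that
\begin{equation}\label{eq:cal}
E_{k,N}(f_N)\ge-o(1)
\end{equation}
for every sequence $(f_N)$ which is bounded in $BV$, is supported in a fixed ball, and satisfies $f_N\le0$ outside $\Omega$. Define $\sigma_N$ on $S$ by
$$
\sigma_N=Y_k\cdot\eta\ \text{ on }C_{r_0},\qquad\sigma_N=1\ \text{ on }M_N\setminus C_{r_0},\qquad\sigma_N=\frac{Y_k\cdot\eta-\rho_0}{1-\rho_0}\ \text{ on }S\setminus M_N .
$$
Then $|\sigma_N|\le1$ by \eqref{eq:Yk}, and $\sigma_N\wto Y_k\cdot\eta$ and $\int_{M_N}\sigma_N\to c_k$ by \eqref{eq:area}. Denote by $[f]$ the inner trace minus the outer trace of $f$ on $S$. We have
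\begin{align*}
\M(M_N+\partial f_N)&=|Df_N|(\R^3\setminus S)+\int_S\big|1_{M_N}-[f_N]\big|\\
&\ge|Df_N|(\R^3\setminus S)-\int_S\sigma_N[f_N]+c_k-o(1).
\end{align*}
Passing to subsequences, we may assume that $f_N\to f$ in $L^1$. Apply Lemma \ref{L:lsc} on both sides of $S$, and then the divergence theorem and \eqref{eq:Yk}. This gives
\begin{align*}
\liminf_{N\to\infty} E_{k,N}(f_N)&\ge|Df|(\R^3\setminus S)-\int_S[f]\,Y_k\cdot\eta-2k\int_{\R^3} f\\
&\ge\int_{\R^3} f\,(\dv Y_k-2k)\ge0,
\end{align*}
which is \eqref{eq:cal}.

Now let $\chi=1_{D(1,r_0)}$ and $g_N=\max\{\theta_N,\chi\}$. By \eqref{eq:area}, $|D\theta_N|(\R^3)\le4\pi+Cr_0^4+o(1)$. Since $|D(1,r_0)|\le Cr_0^4$, the isoperimetric inequality gives $\int g_N\le4\pi/3+Cr_0^4+o(1)$. By continuity we can choose $t_N\in[r_0,1]$ such that, setting $\chi_N=1_{D(1,t_N)}$ and $\psi_N=\max\{g_N,\chi_N\}$,
$$
0\le s_N:=\int_{\R^3}\psi_N-\frac{4\pi}3\le Cr_0^4+o(1).
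$$
Again by the isoperimetric inequality,
$$
\M(M_N+\partial\psi_N)\ge(36\pi)^{1/3}\Big(\frac{4\pi}3+s_N\Big)^{2/3}-|M_N|\ge4\pi+2s_N-Cs_N^2-|M_N| .
$$
Hence $E_{1,N}(\psi_N)\ge-Cr_0^8-o(1)$. From \eqref{eq:sub}, \eqref{eq:tight} and \eqref{eq:cal} we deduce that
$$
E_{1,N}(g_N)\ge E_{1,N}(\psi_N)+E_{1,N}(\min\{g_N,\chi_N\})-E_{1,N}(\chi_N)\ge-Cr_0^8-o(1).
$$
Finally, since $g_N\ge\chi$ and $k\le1$, the same three relations give
\begin{align*}
E_{k,N}(\theta_N)&\ge E_{k,N}(\min\{\theta_N,\chi\})+E_{k,N}(g_N)-E_{k,N}(\chi)\\
&\ge E_{1,N}(g_N)-E_{1,N}(\chi)-o(1)\ge-Cr_0^8-o(1),
\end{align*}
as claimed.
\qed

\noindent\textit{Proof of Theorem \ref{T:discs}.}
Fix $H_0>1$ with $2\pi H_0^2/3<c$. For $r_0$ small and $N$ large, $a(\Gamma_N)\le|M_N|<c/H_0^2$. So it suffices to show that, if $r_0$ is small enough, there is no sequence $N\to\infty$ along which $\Gamma_N$ spans a small isovolumetric minimizer $u_N$ with mean curvature $H_N\ge H_0$. Assume that such a sequence exists. The maps $u_N$ are smooth up to the boundary \cite{He70}.

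A Lipschitz map $u\in\C(\Gamma_N)$ defines a current $M_N+\partial\theta_u$ of mass at most $\A(u)$. The quantity $v(u):=\int\theta_u$ differs from $\V(u)$ by a constant depending only on $M_N$. Since
\begin{equation}\label{eq:six}
|D\theta_u|(\R^3)\le\A(u)+|M_N|\le6|M_N|\qquad\text{if }\A(u)\le\A(u_N),
\end{equation}
we may assume that $v(u_N)\to v\in\R$.

\medskip\noindent
\emph{Step 1. An upper bound.} We claim that for some $k\in[0,1]$
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\A(u_N)\le c_k+2kv .
\end{equation}
Given a model lens $\Lambda=D(k,t)$, take its upper cap and join each point of $\partial C_t$ to $\Gamma_N$ along the meridian through it. Since $M_N$ is star-shaped, this defines a Lipschitz map $w\in\C(\Gamma_N)$ with $v(w)=|\Lambda|$ and $\A(w)=\M(M_N+\partial1_\Lambda)$. To reach volumes larger than $4\pi/3$, take $\Lambda=\Omega$ and replace the upper hemisphere by a larger spherical cap with the same boundary. These caps have curvature at most $1$, so the added area is at most twice the added volume.

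Now use these competitors in \eqref{eq:small}, with volume decreasing to $\max\{v,|D(0,r_0)|\}$, and recall \eqref{eq:tight}. We obtain \eqref{eq:upper}, where $k=0$ if $v\le|D(0,r_0)|$, $k=1$ if $v\ge|D(1,r_0)|$, and $|D(k,r_0)|=v$ otherwise.

\medskip\noindent
\emph{Step 2. A variation of the volume.} Fix a smooth simple loop which runs along the vertical axis from $-2e$ to $2e$ and returns outside $B_2(0)$. In the tube of radius $r_0/2$ around it, take a smooth compactly supported vector field $X$ with zero divergence, unit flux along the tube, and $|\nabla^jX|\le Cr_0^{-2-j}$ for $j=0,1,2$. The tube meets $M_N$ only in the interior of $C_{r_0}$. So $X$ vanishes near $\Gamma_N$, and its flux through every Lipschitz map in $\C(\Gamma_N)$ equals $1$.

Let $\Psi_s$ be the flow of $X$. Then $v(\Psi_s\circ u_N)=v(u_N)+s$, and by \eqref{eq:H} the derivative of $\A(\Psi_s\circ u_N)$ at $s=0$ is $2H_N$. Since $\A(u_N)\le C$, it follows that $H_N\le Cr_0^{-3}$ and
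$$
\A(\Psi_s\circ u_N)\le\A(u_N)+2H_Ns+Cr_0^{-6}s^2\qquad\text{for }|s|\le r_0^3 .
$$
Set $w_N=\Psi_s\circ u_N$ with $s=-r_0^7$. For $r_0$ small we get
\begin{equation}\label{eq:wN}
v(w_N)\to v-r_0^7,\qquad \A(w_N)\le\A(u_N)-2H_0r_0^7+Cr_0^8\le\A(u_N).
\end{equation}

\medskip\noindent
\emph{Step 3. Conclusion.} The surfaces $u_N$ are connected and have bounded area and mean curvature. By the monotonicity formula they lie in a fixed ball, and then so do the $w_N$. In view of \eqref{eq:six}, Lemma \ref{L:lower} applies to $\theta_{w_N}$. Together with \eqref{eq:upper} and \eqref{eq:wN}, it gives
$$
c_k+2k(v-r_0^7)-Cr_0^8\le\liminf_{N\to\infty}\A(w_N)\le c_k+2kv-2H_0r_0^7+Cr_0^8 .
$$
Hence $H_0-1\le H_0-k\le Cr_0$, which is false for $r_0$ small.
\qed

\section{Proof of Theorem \ref{T:length}}

Set $h=\sup|H|$ and $\sigma=L^2/2\pi$. By Carleman's inequality, every minimal disc spanning $\Gamma$ has area at most $L^2/4\pi<\sigma$. In particular the set
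$$
\C_\sigma=\{u\in\C(\Gamma)~|~\D(u)\le\sigma\}
$$
contains a Douglas--Rad\'o solution $u_0$. For $u\in\C(\Gamma)$, write the cycle defined by the difference of $u$ and $u_0$ as $\partial\theta_u$ with $\theta_u\in BV(\R^3,\Z)$, and set $\V_H(u)=\int_{\R^3}H\theta_u$.

We use the following facts from \cite{St76a,St76b} (see also \cite{DS}). The functional $\V_H$ is invariant under orientation preserving diffeomorphisms of $\overline\disc$, and
$$
\V_H'(u)[\varphi]=\int_\disc H(u)\,\varphi\cdot u_x\wedge u_y\qquad\forall\varphi\in C_c^\infty(\disc,\R^3).
$$
Moreover $\D-2\V_H$ attains its minimum on $\C_\sigma$, provided that there is $\kappa<1$ such that $2|\int H\theta|\le\kappa|D\theta|(\R^3)$ for all $\theta\in BV(\R^3,\Z)$ with $|D\theta|(\R^3)\le2\sigma$. By the isoperimetric inequality, in our case this holds with
$$
\kappa=2h\sqrt{\frac{2\sigma}{36\pi}}=\frac{hL}{3\pi}\le\frac23 .
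$$

Let $u$ be a minimizer. A reparametrization which decreases $\D$ remains in $\C_\sigma$ and does not change $\V_H$. Hence $u$ is conformal. If $\D(u)<\sigma$, then $u$ is a weak solution of \eqref{eq:H}. If $\D(u)=\sigma$, then $u$ is not harmonic, by Carleman's inequality. So the multiplier rule for the constraint $\D\le\sigma$ applies, and gives $(1+\mu)\D'(u)=2\V_H'(u)$ for some $\mu\ge0$. In both cases
$$
\Delta u=-2\tau H(u)\,u_x\wedge u_y\quad\text{for some }\tau\in(0,1],\qquad\text{and}\quad\A(u)=\sigma\ \text{ if }\tau<1 .
$$
The map $u$ is continuous on $\overline\disc$ \cite{Ri,MS}, and then smooth up to the boundary \cite{He70}. It remains to prove that $\tau=1$.

Let $\lambda=|u_x|$ and $K=\tau^2h^2$. The Gauss curvature of a surface is at most the square of its mean curvature, so $-\Delta\log\lambda^2\le2K\lambda^2$ where $\lambda>0$. For $\delta>0$ it follows that
$$
-\Delta\log(\lambda^2+\delta)\le-\frac{\lambda^2}{\lambda^2+\delta}\,\Delta\log\lambda^2\le2K(\lambda^2+\delta)
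$$
where $\lambda>0$. At the zeros of $\lambda$ the left-hand side is nonpositive. Thus the metric $(\lambda^2+\delta)(dx^2+dy^2)$ has curvature at most $K$ on $\overline\disc$.

Bol's inequality \cite{Bol} states that a Riemannian disc with curvature at most $K$, area $A$ and boundary length $\ell$ satisfies $\ell^2\ge4\pi A-KA^2$. Assume that $\tau<1$, and let $\delta\to0$. We obtain
$$
L^2\ge4\pi\sigma-\tau^2h^2\sigma^2=L^2\Big(2-\frac{\tau^2h^2L^2}{4\pi^2}\Big)\ge L^2(2-\tau^2)>L^2,
$$
a contradiction. Therefore $\tau=1$, and $u$ is an $H$-disc with $\A(u)\le\sigma$.
\qed

\begin{thebibliography}{99}\small

\bibitem{AD} G. Alberti, A. DeSimone, Wetting of rough surfaces: a homogenization approach, \emph{Proc. R. Soc. A} \textbf{461} (2005), 79--97.

\bibitem{BCG} F. Bethuel, P. Caldiroli, M. Guida, Parametric surfaces with prescribed mean curvature, \emph{Rend. Sem. Mat. Univ. Politec. Torino} \textbf{60} (2002), 175--231.

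\bibitem{Bol} G. Bol, Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen, \emph{Jber. Deutsch. Math. Verein.} \textbf{51} (1941), 219--257.

\bibitem{CM} L. A. Caffarelli, A. Mellet, Capillary drops: contact angle hysteresis and sticking drops, \emph{Calc. Var. Partial Differential Equations} \textbf{29} (2007), 141--160.

\bibitem{Cal} P. Caldiroli, Isovolumetric and isoperimetric problems for a class of capillarity functionals, \emph{Arch. Ration. Mech. Anal.} \textbf{218} (2015), 1331--1361.

\bibitem{CI} P. Caldiroli, A. Iacopetti, Existence of isovolumetric extremals for capillarity functionals, arXiv:1608.01150 (2016).

\bibitem{CB} A. B. D. Cassie, S. Baxter, Wettability of porous surfaces, \emph{Trans. Faraday Soc.} \textbf{40} (1944), 546--551.

\bibitem{Du} F. Duzaar, On the existence of surfaces with prescribed mean curvature and boundary in higher dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{10} (1993), 191--214.

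\bibitem{DF} F. Duzaar, M. Fuchs, On the existence of integral currents with prescribed mean curvature vector, \emph{Manuscripta Math.} \textbf{67} (1990), 41--67.

\bibitem{DS} F. Duzaar, K. Steffen, Parametric surfaces of least $H$-energy in a Riemannian manifold, \emph{Math. Ann.} \textbf{314} (1999), 197--244.

\bibitem{He69} E. Heinz, On the nonexistence of a surface of constant mean curvature with finite area and prescribed rectifiable boundary, \emph{Arch. Rational Mech. Anal.} \textbf{35} (1969), 249--252.

\bibitem{He70} E. Heinz, \"Uber das Randverhalten quasilinearer elliptischer Systeme mit isothermen Parametern, \emph{Math. Z.} \textbf{113} (1970), 99--105.

\bibitem{Hi} S. Hildebrandt, On the Plateau problem for surfaces of constant mean curvature, \emph{Comm. Pure Appl. Math.} \textbf{23} (1970), 97--114.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

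\bibitem{MS} F. M\"uller, A. Schikorra, Boundary regularity via Uhlenbeck--Rivi\`ere decomposition, \emph{Analysis} \textbf{29} (2009), 199--220.

\bibitem{Ri} T. Rivi\`ere, Conservation laws for conformally invariant variational problems, \emph{Invent. Math.} \textbf{168} (2007), 1--22.

\bibitem{St76a} K. Steffen, Isoperimetric inequalities and the problem of Plateau, \emph{Math. Ann.} \textbf{222} (1976), 97--144.

\bibitem{St76b} K. Steffen, On the existence of surfaces with prescribed mean curvature and boundary, \emph{Math. Z.} \textbf{146} (1976), 113--135.

\bibitem{Str} M. Struwe, \emph{Plateau's Problem and the Calculus of Variations}, Princeton University Press, 1988.

\bibitem{We69} H. C. Wente, An existence theorem for surfaces of constant mean curvature, \emph{J. Math. Anal. Appl.} \textbf{26} (1969), 318--344.

\bibitem{We71} H. C. Wente, A general existence theorem for surfaces of constant mean curvature, \emph{Math. Z.} \textbf{120} (1971), 277--288.

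\end{thebibliography}

\end{document}
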